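# The exact range of well-posedness for parabolic Cauchy problems of Lions type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher and Hou proved well-posedness of parabolic Cauchy problems with rough complex coefficients and data in $\dot H^{s,p}$, in a range of $(s,p)$ governed by Lebesgue bounds for the semigroup. We determine the exact range for every time-independent coefficient matrix. It is governed instead by a multiscale energy exponent of adjoint harmonic functions, and it can be strictly larger, even for real symmetric coefficients. Well-posedness extends to time-dependent coefficients, with a converse for $p\le2$. We also prove uniqueness, representation and norm equivalence at the endpoint $s=-1$, including $BMO^{-1}$, which Auscher and Hou left open.

## 1. Introduction

Let $A\in L^\infty(\mathbb R^{1+n}_+;\mathrm{Mat}_n(\mathbb C))$ satisfy $\operatorname{Re}A\xi\cdot\bar\xi\ge\Lambda|\xi|^2$ with $\Lambda>0$. We study weak solutions $u\in L^2_{loc}((0,\infty);W^{1,2}_{loc})$ of
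$$\partial_tu-\operatorname{div}A\nabla u=f+\operatorname{div}F,\qquad u(t)\to u_0\ \text{ in }\mathscr D'(\mathbb R^n)\text{ as }t\to0.\tag{1.1}$$
We write $\operatorname{avg}_E$ for the mean over $E$. The tent space $T^p_\beta$ has quasi-norm
$$\|F\|_{T^p_\beta}=\Big\|x\mapsto\Big(\int_0^\infty\operatorname{avg}_{B(x,\sqrt t)}|t^{-\beta}F(t,\cdot)|^2\,dt\Big)^{1/2}\Big\|_p,$$
with the usual Carleson modification for $p=\infty$. As in [AH], $\dot H^{s,p}$ is the realization of $\dot F^s_{p,2}$ in $\mathscr S'$. Put
$$\|F\|_{s,p}=\|F\|_{T^p_{s/2}},\qquad s_\Delta(p)=-1+n(1/p-1)_+.$$
For $F\in L^2(\mathbb R^{1+n}_+)$, let $R_AF$ be Lions' energy solution of (1.1) with $f=0$ and $u_0=0$.

### Previous results

Suppose $A=A(x)$ and $L=-\operatorname{div}A\nabla$. Let $p_-(L)$ be the lower endpoint of the interval of $p$ for which $e^{-tL}$ is uniformly bounded on $L^p$ (on $H^p$ if $p\le1$). Let $q_+(L)$ be the corresponding upper endpoint for $\sqrt t\,\nabla e^{-tL}$.

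Building on [AMP, Z, AP], Auscher and Hou [AH] proved that (1.1) is well-posed in the class $\nabla u\in T^p_{s/2}$ when $s>s_{AH}(p)$. Here
$$s_{AH}(p)=\begin{cases}-1,&p\ge q_+(L^*)',\\ n/p-n/p_-(L),&p\le\max\{p_-(L),1\},\end{cases}\tag{1.2}$$
and $s_{AH}$ is affine in $1/p$ in between. For the Laplacian, $s_{AH}=s_\Delta$.

At $s=-1$ they proved existence for $p>q_+(L^*)'$. They left uniqueness, representation and the lower bound open [AH, §10]. For $BMO^{-1}$ data, representation was known for the heat equation [AH2]; see also [AF].

Hou [Ho] treated time-dependent coefficients. Auscher, Hou, Lorist and Rosén [AHLR] improved some of his ranges by an extrapolation theorem that is optimal for an abstract class of operators. Auscher and Bechtel [AB] developed the Besov theory for nonlinear problems.

For a given matrix $A$, these results provide sufficient conditions. To my knowledge, (1.2) is still the best known range for time-independent coefficients, and the exact range for a general given $A$ has not been determined.

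### New results

For a cube $Q$ of side $\ell$, let $\mathcal D_k(Q)$ be its $2^{kn}$ dyadic subcubes of side $2^{-k}\ell$. Set
$$\widehat Q=(0,9\ell^2)\times3Q,\qquad E_Q(v)=\big(\operatorname{avg}_{\widehat Q}|\nabla v|^2\big)^{1/2}.$$
For $2\le q\le\infty$, let $N_q(k)$ be the best constant in
$$\Big(2^{-kn}\sum_{P\in\mathcal D_k(Q)}E_P(v)^q\Big)^{1/q}\le N_q(k)\,E_Q(v),\tag{1.3}$$
over all cubes $Q$ and all solutions of the adjoint equation $-\partial_tv-\operatorname{div}A^*\nabla v=0$ in $\widehat Q$. Define
$$\alpha_A(q)=\inf\{a>0:\ \sup_k2^{-ka}N_q(k)<\infty\},\qquad s_A(p)=s_\Delta(p)+\alpha_A(q(p)),$$
where $q(p)=\infty$ for $p\le1$, $q(p)=p'$ for $1<p\le2$, and $q(p)=2$ for $p\ge2$.

**Theorem 1 (well-posedness).** *Let $A=A(t,x)$, $0<p\le\infty$ and $s>s_A(p)$. Assume that:*

- *$F\in T^p_{s/2}$;*
- *$u_0\in\dot H^{s,p}$ if $s<1$, and $u_0$ is a constant, counted with norm $0$, if $s\ge1$;*
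- *$f=0$, or $f\in T^r_\gamma$ with $\gamma>-\frac12$, $r>\frac n{n+2\gamma+1}$, $2\gamma+1\ge s$ and $2\gamma+1-\frac nr=s-\frac np$.*

*Then (1.1) has a unique solution with $\nabla u\in T^p_{s/2}$. It belongs to $C([0,\infty);\mathscr S')$ and satisfies*
$$\|\nabla u\|_{s,p}\lesssim\|u_0\|_{\dot H^{s,p}}+\|F\|_{s,p}+\|f\|_{T^r_\gamma}.$$
*If $u_0=0$, then also $u\in T^p_{(s+1)/2}$.*

*Conversely, every solution of $\partial_tu=\operatorname{div}A\nabla u$ with $\nabla u\in T^p_{s/2}$ has a trace in $\mathscr S'$. If $s<1$, the trace is $g+c$ with $c\in\mathbb C$ and $\|g\|_{\dot H^{s,p}}\approx\|\nabla u\|_{s,p}$. If $s\ge1$ and $p\ge\frac n{n+s-1}$, then $u$ is constant.*

Any well-posedness theorem in this class that agrees with Lions' energy solutions implies
$$\|\nabla R_AF\|_{s,p}\lesssim\|F\|_{s,p}\quad\text{for all }F\in L^2\text{ with compact support in }\mathbb R^{1+n}_+.\tag{1.4}$$

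**Theorem 2 (the range is exact).**

*(a) Let $A=A(x)$. For every $s\in\mathbb R$ and $0<p\le\infty$, (1.4) holds if and only if $s>s_A(p)$. When $s_\Delta(p)<s<1$, this is also equivalent to*
$$\|\nabla e^{-tL}g\|_{s,p}\lesssim\|g\|_{\dot H^{s,p}}\qquad(g\in L^2\cap\dot H^{s,p}).\tag{1.5}$$
*Moreover, $\alpha_A$ is unchanged if (1.3) is tested only on time-independent solutions of $L^*v=0$.*

*(b) Let $A=A(t,x)$, $p\le2$ and $s>s_\Delta(p)$. Then (1.4) holds if and only if $s>s_A(p)$.*

In particular, $s_A\le s_{AH}$ for every $L$. The inequality can be strict, as we show in Section 6:

- There is a real symmetric $A$ on $\mathbb R^3$ with $s_A(6/5)=-5/6$ and $s_{AH}(6/5)\ge-7/9$.
- For $n\ge4$ there are complex $A$ with $s_A(1)\le1/2$ and $s_{AH}(1)\ge n/6-\varepsilon$. For $n\ge7$, (1.2) then admits no $\dot H^{s,1}$ data with $s<1$, whereas Theorem 1 covers all $1/2<s<1$.

For the endpoint, recall that $\dot H^{-1,p}=\operatorname{div}L^p$ for $1<p<\infty$, and $\dot H^{-1,\infty}=\operatorname{div}BMO=BMO^{-1}$.

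**Theorem 3 (the endpoint $s=-1$).** *Let $A=A(x)$ and $1<p\le\infty$.*

*(a) If $\partial_tu+Lu=0$ and $\nabla u\in T^p_{-1/2}$, then $u(t)\to u_0+c$ in $\mathscr D'$, where $c\in\mathbb C$ and $\|u_0\|_{\dot H^{-1,p}}\lesssim\|\nabla u\|_{-1,p}$.*

*(b) If $p>q_+(L^*)'$, every $u_0\in\dot H^{-1,p}$ is the trace of exactly one such solution, and*
$$\|u_0\|_{\dot H^{-1,p}}\approx\|u\|_{T^p_0}\approx\|\nabla u\|_{T^p_{-1/2}}.$$

*(c) If $p<q_+(L^*)'$, then (1.5) fails at $s=-1$.*

For time-dependent $A$ and $p>2$ we prove only sufficiency, and we claim no improvement on [AHLR] there. At $s=-1$ we do not decide the cases $p=q_+(L^*)'$ and $p\le1$.

Several ideas come from earlier work. Reduction to the heat equation is from [AH]. The elliptic case $q=\infty$ of (1.3) is the De Giorgi–Morrey property used in [Au], and Section 4 is a Campanato iteration in that spirit. Section 5 adapts Datko's principle [D] that square summability forces exponential decay.

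## 2. Preliminaries

We write $\langle f,g\rangle=\int f\bar g\,dx$. Implicit constants do not change when $A$ is replaced by a *rescaling* $A(\lambda^2t,x_0+\lambda x)$.

**The exponent.** If $P\in\mathcal D_k(Q)$, then $\widehat P\subset\widehat Q$. Hence $N_q(k)<\infty$ and $N_q(k+l)\le N_q(k)N_q(l)$. Therefore, for $a>0$,
$$\alpha_A(q)<a\iff N_q(k)<2^{ka}\text{ for some }k\ge1.\tag{2.1}$$
For $q\le\tilde q$ we have $N_q(k)\le N_{\tilde q}(k)\le2^{kn(1/q-1/\tilde q)}N_q(k)$, so
$$0\le\alpha_A(\tilde q)-\alpha_A(q)\le n(1/q-1/\tilde q).\tag{2.2}$$
Thus $s_A$ is continuous in $1/p$. Local regularity for the heat equation gives $\alpha_I=0$, so $s_I=s_\Delta\le s_A$.

**Discrete norms.** Let $I_j=(4^j,4^{j+1}]$, let $Q_j(x)$ be the dyadic cube of side $2^j$ containing $x$, and set
$$F_j(x)=\big(\operatorname{avg}_{I_j\times Q_j(x)}|F|^2\big)^{1/2}.$$
By change of aperture [CMS],
$$\|F\|_{s,p}\approx\Big\|\Big(\sum_j|2^{j(1-s)}F_j|^2\Big)^{1/2}\Big\|_p\quad(p<\infty),\qquad\|F\|_{s,\infty}^2\approx\sup_{J,x}\operatorname{avg}_{Q_J(x)}\sum_{j\le J}|2^{j(1-s)}F_j|^2.$$
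Enlarging the boxes by a fixed factor gives equivalent norms. In particular $2^{j(1-s)}\|F_j\|_p\lesssim\|F\|_{s,p}$. By Minkowski's inequality,
$$\sum_j\big(2^{j(1-s)}\|F_j\|_p\big)^2\lesssim\|F\|_{s,p}^2\qquad(p\le2).\tag{2.3}$$
If $E$ is a union of dyadic cubes of side $2^j$, Hölder's inequality (or $\ell^p\subset\ell^1$ when $p<1$) gives
$$\iint_{I_j\times E}|F||G|\le3\cdot4^j\int_EF_jG_j\le3\cdot2^{j(1-s_\Delta(p))}\|1_EF_j\|_p\|1_EG_j\|_{\max(p,1)'}.\tag{2.4}$$
For bounded $E$, equality holds with $F=G_j^{p'-2}G$ if $1<p\le2$. If $p\le1$, it holds with $F=1_PG$, where $P\subset E$ is a cube maximizing $G_j$.

**Energy estimates.** Let $u\in L^2(0,T;W^{1,2})$ solve the equation in (1.1). Let $\omega=e^\psi$ with $\psi\le0$ and $|\nabla\psi|\lesssim T^{-1/2}$. Testing with $(u-c)\omega$ and applying Gronwall's lemma gives the Gaffney estimate
$$\sup_{t\le T}\int|u-c|^2\omega+\int_0^T\!\!\int|\nabla u|^2\omega\lesssim\int|u(0)-c|^2\omega+\int_0^T\!\!\int(|F|^2+T|f|^2)\omega.\tag{2.5}$$
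Here $c=0$, or $c$ is any constant if $\omega$ is integrable.

We also use Caccioppoli's inequality and the parabolic Poincaré inequality. The latter says that a solution without source terms in $J\times Q$, with $|J|\lesssim\ell(Q)^2$, satisfies
$$\|u-\operatorname{avg}_{J\times Q}u\|_{L^2(J\times Q)}\lesssim\ell(Q)\|\nabla u\|_{L^2(J\times Q)}.\tag{2.6}$$
All three estimates hold for the adjoint equation with time reversed.

**Results quoted from [AH].** The proofs of Theorems 1–3 use only the following two.

**(H)** Theorem 1 holds for $A=I$ and $s>s_\Delta(p)$, and the solution without source terms is $e^{t\Delta}u_0$ [AH, Theorems 1.1, 1.6, 1.7].

**(K)** Let $A=A(x)$ and $q_+(L^*)'<p\le\infty$; this includes all $p\ge2$, since $q_+(L^*)>2$. Every $u_0\in\dot H^{-1,p}$ is the trace of a solution of $\partial_tu+Lu=0$ with
$$\|\nabla u\|_{-1,p}\lesssim\|u\|_{0,p}\lesssim\|u_0\|_{\dot H^{-1,p}}.$$
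If $u_0=\operatorname{div}G$ with $G\in L^2\cap L^p$ and $p<\infty$, this solution is $e^{-tL}\operatorname{div}G$ [AH, Proposition 10.1 and its proof]. This result rests on the Kato square root theorem.

## 3. Proof of Theorem 1

**Lemma 4.** *Let $0<r\le2$ and $\sigma>s_A(r)$. There is $c>0$ such that, with $K_j(y)=2^{-jn}e^{-c2^{-j}|y|}$, every $u=R_AF$ satisfies*
$$(\nabla u)_j+2^{-j}u_j\lesssim\sum_{k\ge0}2^{k(\sigma-1)}\big(K_j*F_{j-k}^r\big)^{1/r}.\tag{3.1}$$

*Proof.* By scaling, take $j=0$ and fix a unit dyadic cube $Q$. Let $h,H$ be supported in $I_0\times Q$, with $L^2$ norms at most $1$. Let $v$ be the energy solution of
$$-\partial_tv-\operatorname{div}A^*\nabla v=h+\operatorname{div}H\ \text{ on }(0,4)\times\mathbb R^n,\qquad v(4)=0.$$
Integrating $\frac d{dt}\langle u,v\rangle$ gives
$$\iint(\nabla u\cdot\bar H-u\bar h)=\int_0^4\!\!\int F\cdot\nabla\bar v.$$
By (2.5), $\|\nabla v\|_{L^2((0,4)\times3Q')}\lesssim e^{-\operatorname{dist}(Q,Q')}$ for every unit dyadic cube $Q'$.

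Put $q=q(r)$ and $a=\sigma-s_\Delta(r)>\alpha_A(q)$. For $P\in\mathcal D_2(Q')$, the box $\widehat P$ lies in $\{t<1\}$, where $v$ has no source. Applying (1.3) to these cubes gives, for $k\ge2$,
$$\|1_{Q'}(\nabla v)_{-k}\|_q\lesssim2^{ka}e^{-\operatorname{dist}(Q,Q')}.$$
For $k=0,1$ this follows directly from the $L^2$ bound. By (2.4),
$$\Big|\int_0^4\!\!\int F\cdot\nabla\bar v\Big|\lesssim\sum_{k\ge0}2^{k(\sigma-1)}\sum_{Q'}e^{-\operatorname{dist}(Q,Q')}\|1_{Q'}F_{-k}\|_r.$$
On $Q$, the inner sum is $\lesssim(K_0*F_{-k}^r)^{1/r}$ with $c=\min(1,r)$. Take the supremum over $h$ and $H$. ∎

Say that $F^m\to F$ *boundedly* if $F^m\to F$ in $L^2_{loc}(\mathbb R^{1+n}_+)$ and $\sup_m\|F^m\|_{s,p}<\infty$.

**Proposition 5.** *Let $s>s_A(p)$. Then $R_A$ extends linearly from $L^2\cap T^p_{s/2}$ to $T^p_{s/2}$, with*
$$\|\nabla R_AF\|_{s,p}+\|R_AF\|_{s+1,p}\lesssim\|F\|_{s,p}.\tag{3.2}$$
*If $F^m\to F$ boundedly, then $R_AF^m\to R_AF$ in $L^2_{loc}$, together with gradients. The function $R_AF$ belongs to $C([0,\infty);\mathscr S')$ and solves (1.1) with $f=0$ and $u_0=0$.*

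*Proof. The estimate.* Let $F\in L^2\cap T^p_{s/2}$, $u=R_AF$ and $f_j=2^{j(1-s)}F_j$. If $p\ge2$, take $r=2$. If $p<2$, take $r<p$ so close to $p$ that $s_A(r)<s$. Choose $\sigma\in(s_A(r),s)$. By (3.1),
$$2^{j(1-s)}\big((\nabla u)_j+2^{-j}u_j\big)\lesssim\sum_{k\ge0}2^{-k(s-\sigma)}\big(K_j*f_{j-k}^r\big)^{1/r}.\tag{3.3}$$
It suffices to bound the map $(f_j)\mapsto((K_j*f_{j-k}^r)^{1/r})$ uniformly in $k$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator.

For $p<2$, use $K_j*g\lesssim\mathcal Mg$ and the Fefferman–Stein inequality in $L^{p/r}(\ell^{2/r})$.

For $2\le p<\infty$, test against $0\le g\in L^{(p/2)'}$ and use
$$\int g\sum_jK_j*f_{j-k}^2\lesssim\int\mathcal Mg\sum_jf_j^2.$$

For $p=\infty$ and $Q=Q_J(x)$, we have
$$\operatorname{avg}_Q\sum_{j\le J}K_j*f_{j-k}^2\lesssim2^{-Jn}\int e^{-\frac c22^{-J}|y-x|}\sum_{i\le J}f_i(y)^2\,dy\lesssim\|F\|_{s,\infty}^2.$$
This proves (3.2) for $F\in L^2\cap T^p_{s/2}$.

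*The extension.* Since $r\le p$, Hölder's inequality gives $(K_j*f_i^r)^{1/r}(x)\lesssim2^{-jn/p}\|F\|_{s,p}$. For fixed $j$, the contribution of $|y-x|>R$ is at most $o(1)\|F\|_{s,p}$ as $R\to\infty$. By dominated convergence in $k$, the right side of (3.3) therefore tends to $0$ pointwise along any sequence that tends to $0$ boundedly.

Define $R_AF=\lim R_A(1_{C_m}F)$, where $(C_m)$ is a compact exhaustion of $\mathbb R^{1+n}_+$. By the preceding paragraph, the limit exists in $L^2_{loc}$ together with gradients, and it agrees with the original definition when $F\in L^2$. The equation, (3.2) and (3.3) pass to the limit. The stated continuity follows from (3.3).

*The trace.* Put $\theta=s-s_\Delta(p)>0$. Summing (2.4) gives, for $\phi\in\mathscr S$ and $t\le T$,
$$\int_0^t\!\!\int|A\nabla u+F||\nabla\phi|\le C_{T,\phi}\,t^{\theta/2}\|F\|_{s,p},$$
where $C_{T,\phi}$ is bounded by a Schwartz seminorm. Hence the identity
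$$\langle u(t),\phi\rangle=-\int_0^t\langle A\nabla u+F,\nabla\phi\rangle\,d\tau\qquad(\phi\in C_c^\infty)$$
passes from the truncations to $F$. It shows that $u\in C([0,\infty);\mathscr S')$ and $u(0)=0$. ∎

*Proof of Theorem 1.* Let $h$ be the solution for $A=I$ with the same data, given by (H). Then
$$u=h+R_A\big((A-I)\nabla h\big)\tag{3.4}$$
solves (1.1) and has the stated properties.

For uniqueness we use the identity
$$R_IG=R_A\big(G-(A-I)\nabla R_IG\big),\qquad G\in T^p_{s/2}.\tag{3.5}$$
If $G\in L^2$, both sides are energy solutions of the same problem. The general case follows by truncating $G$ and applying the continuity in Proposition 5, first to $R_I$ and then to $R_A$.

Now let $\partial_tu=\operatorname{div}A\nabla u$ with $\nabla u\in T^p_{s/2}$, and put $G=(A-I)\nabla u$. Then $h=u-R_IG$ solves the heat equation, and $\|\nabla h\|_{s,p}\lesssim\|\nabla u\|_{s,p}$. By (H), $h$ has a trace, and $u$ has the same trace. If this trace is zero, then $h=0$, so $u=R_IG$. By (3.5),
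$$u=R_A\big(G-(A-I)\nabla u\big)=0.$$
This proves uniqueness. In general, (H) applied to $h$ describes the trace and gives $\|g\|_{\dot H^{s,p}}\lesssim\|\nabla u\|_{s,p}$. The remaining assertions follow from existence and uniqueness. ∎

## 4. The exponent for time-independent coefficients

Let $A=A(x)$. Define $N^e_q$ and $\alpha^e_A$ using only time-independent solutions of $L^*v=0$ in $3Q$. Then (2.1) and (2.2) still hold. Bounded overlap of the cubes $3P$ gives $\alpha^e_A(2)=0$. Hence
$$\alpha_A^e(q)\le n(1/2-1/q).\tag{4.1}$$
For a unit cube $Q$ and $k\ge1$, put
$$[g]_k=\Big(2^{-kn}\sum_{P\in\mathcal D_k(Q)}\big(\operatorname{avg}_{3P}|g|^2\big)^{q/2}\Big)^{1/q}.$$
Note that $[g]_k\lesssim2^{kn/2}\|g\|_{L^2(2Q)}$.

**Lemma 6.** *Let $a>\alpha^e_A(q)$. Suppose that $w_0,\dots,w_n$ have norm at most $1$ in $W^{1,2}(2Q)$, and that $L^*w_m=w_{m+1}$ in $2Q$ for $m<n$. Then $[w_0]_k+[\nabla w_0]_k\lesssim2^{ka}$.*

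*Proof.* Fix $l$ with $N^e_q(l)\le2^{la}/2$. Suppose that $L^*w=g$, $\|w\|_{W^{1,2}(2Q)}\le1$ and $[g]_k\lesssim2^{kb}$ for all $k$.

For $P\in\mathcal D_k(Q)$, write $w=h+z$ in $3P$, where $L^*h=0$ and $z\in W^{1,2}_0(3P)$. Then $\|\nabla z\|_2\lesssim2^{-k}\|g\|_{L^2(3P)}$. Apply (1.3) to $h$ and take the $\ell^q$ average over $P$. This gives
$$[\nabla w]_{k+l}\le\tfrac122^{la}[\nabla w]_k+C_l2^{-k}[g]_k.$$
Iterating, $[\nabla w]_k\lesssim2^{kb'}$ with $b'=\max(a,b-1)>0$. Poincaré's inequality gives $[w]_{k+1}\le[w]_k+C2^{-k}[\nabla w]_k$, so also $[w]_k\lesssim2^{kb'}$.

Start from $g=w_n$ and $b=n/2$, and apply this step $n$ times. ∎

**Proposition 7.** *(a) If $A=A(x)$, then $\alpha_A=\alpha_A^e$.*

*(b) If $A(y,z)=A_0(y)\oplus I$ on $\mathbb R^d\times\mathbb R^{n-d}$, then $\alpha_A=\alpha_{A_0}$.*

*Proof.* In both parts, the inequality "$\ge$" follows by restricting the class of solutions.

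(a) Let $v$ be an adjoint solution in $\widehat Q$, with $Q$ a unit cube and $E_Q(v)=1$. By (2.6) we may assume $\|v\|_{L^2(\widehat Q)}\lesssim1$.

Take a smooth cutoff $\eta$ that vanishes near the top and the lateral boundary of $\widehat Q$. For small $h>0$, the quotient $D_hv=(v(\cdot+h)-v)/h$ is an adjoint solution near $\operatorname{supp}\eta$. The equation for $v$ and Caccioppoli's inequality for $D_hv$ give
$$\|\eta D_hv\|_2^2\lesssim\|\nabla v\|_2\|\nabla(\eta^2D_hv)\|_2\lesssim\|\nabla v\|_2\|\eta D_hv\|_2.$$
Thus $\eta\,\partial_tv\in L^2$, and $\partial_tv$ is again an adjoint solution. Iterating,
$$\sup_{0<t<1}\|\partial_t^mv(t)\|_{W^{1,2}(2Q)}\le C_m.$$
Since $L^*\partial_t^mv=\partial_t^{m+1}v$, Lemma 6 gives $[\nabla v(t)]_k\lesssim2^{ka}$ for every $a>\alpha_A^e(q)$, uniformly in $0<t<1$. For $k\ge2$, average the square over $0<t<9\cdot4^{-k}$ and use Minkowski's inequality. We obtain $N_q(k)\lesssim2^{ka}$.

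(b) Let $L^*v=0$ in $3Q$, where $Q=Q'\times Q''$ is a unit cube and $\|v\|_{W^{1,2}(3Q)}\lesssim1$. Difference quotients in $z$, Caccioppoli's inequality and Sobolev embedding in $z$ show that each $z$-derivative of $v$ is bounded in $W^{1,2}(2Q')$, uniformly for $z\in2Q''$.

Since $L_0^*v=\Delta_zv$, Lemma 6 on $\mathbb R^d$ applies to $w_m=\Delta_z^mv(\cdot,z)$ and to $w_m=\Delta_z^m\partial_{z_i}v(\cdot,z)$. Hence $[\nabla v(\cdot,z)]_k\lesssim2^{ka}$ for every $a>\alpha_{A_0}(q)$. Jensen's inequality in $z$ finishes the proof. ∎

In particular, for time-independent coefficients $s_A(p)=-1$ when $p\ge2$.

## 5. Proof of Theorem 2

Sufficiency follows from Proposition 5 and (3.4). The last assertion of part (a) is Proposition 7. The main step towards necessity is the following.

**Proposition 8.** *Let $A=A(t,x)$, $p\le2$ and $\theta=s-s_\Delta(p)>0$. Suppose that*
$$\sum_j\big(2^{j(1-s)}\|(\nabla R_AF)_j\|_p\big)^2\lesssim\big(2^{i(1-s)}\|F_i\|_p\big)^2\tag{5.1}$$
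*for all $i$ and all $F\in L^2$ with bounded support in $I_i\times\mathbb R^n$, uniformly over the rescalings of $A$. Then $\alpha_A(q(p))<\theta$.*

*Proof.* Write $q=q(p)$ and $N=N_q$. By rescaling it suffices to examine (1.3) for $Q=[0,1)^n$. Let $v$ be an adjoint solution in $\widehat Q$ with $E_Q(v)=1$. After subtracting a constant, $\|v\|_{L^2(\widehat Q)}\lesssim1$.

Take $\zeta\in C_c^\infty(3Q)$ with $\zeta=1$ on $\frac52Q$, and put $w=\zeta v$. On $(0,9)\times\mathbb R^n$,
$$-\partial_tw-\operatorname{div}A^*\nabla w=g+\operatorname{div}G,\qquad g=-A^*\nabla v\cdot\nabla\zeta,\quad G=-vA^*\nabla\zeta.$$
The functions $g$ and $G$ are bounded in $L^2$ and vanish for $x\in\frac52Q$.

Let $k$ be large and put $W=\|1_{\frac32Q}(\nabla w)_{-k}\|_q$. We write $\varepsilon_k$ for any quantity that is $O(2^{Ck}e^{-c2^{k/2}})$ uniformly in $v$.

*Step 1: $W$ controls (1.3) at level $k+2$.* Let $P\in\mathcal D_{k+2}(Q)$ have centre $x_P$. Put $\omega(x)=\exp(-2^k|x-x_P|_1)$, where $|\cdot|_1$ is the $\ell^1$ norm. For $t_1\in I_{-k}$, apply (2.5) to $w$, backwards from $t_1$. Then use the Poincaré inequality for the product exponential measure $\omega\,dx$:
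$$\iint_{\widehat P}|\nabla v|^2\lesssim\inf_c\int|w(t_1)-c|^2\omega+\varepsilon_k\lesssim4^{-k}\int|\nabla w(t_1)|^2\omega+\varepsilon_k.$$
Average over $t_1\in I_{-k}$. Since $\omega\le e^{-2^k/4}$ outside $\frac32Q$,
$$E_P(v)^2\lesssim2^{kn}\int_{\frac32Q}(\nabla w)_{-k}^2\,\omega+\varepsilon_k.$$
Young's inequality in $L^{q/2}$ now gives
$$\Big(2^{-(k+2)n}\sum_{P\in\mathcal D_{k+2}(Q)}E_P(v)^q\Big)^{1/q}\lesssim W+\varepsilon_k.\tag{5.2}$$

*Step 2: a dual solution and a good scale.* We may assume $W>0$. By the equality case of (2.4), there is $F$ supported in $I_{-k}\times\frac32Q$ with
$$2^{-k(1-s)}\|F_{-k}\|_p=1,\qquad\iint F\cdot\nabla\bar w=3\cdot2^{-k\theta}W.$$
Then $\|F\|_2\lesssim2^{Ck}$. Put $u=R_AF$, $H=|\nabla u|+|F|$ and
$$a_j=2^{j(1-s)}\|H_j\|_p,\qquad b_m=\sum_{j\le-m}2^{(j+m)\theta}a_j.$$
By (5.1), $\sum a_j^2\lesssim1$. Since $\theta>0$, also $\sum b_m^2\lesssim1$. We can therefore choose an integer $m$ with
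$$k/2\le m\le k-1,\qquad b_m\lesssim k^{-1/2}.$$

By (2.5), $u$ and $\nabla u$ have $L^2$ norm $\varepsilon_k$ on $(0,4^{1-m})\times(\frac74Q)^c$. Moreover,
$$\tfrac d{dt}\langle u,w\rangle=-\langle F,\nabla w\rangle-\langle u,g\rangle+\langle\nabla u,G\rangle.$$
Consequently,
$$3\cdot2^{-k\theta}W\le|\langle u(t),w(t)\rangle|+\varepsilon_k\qquad(t\in I_{-m}).\tag{5.3}$$

*Step 3: the pairing at the good scale.* Let $\varphi_m$ be an even, nonnegative mollifier at scale $2^{-m}$, supported in $B(0,2^{-m})$, and let $Sw=\varphi_m*w$. Let $P$ run over the dyadic cubes of side $2^{-m}$. At a fixed time, Poincaré's inequality gives
$$|\langle u,w-Sw\rangle|=\tfrac12\Big|\iint\varphi_m(x-y)\big(u(x)-u(y)\big)\overline{\big(w(x)-w(y)\big)}\,dx\,dy\Big|\lesssim4^{-m}\sum_P\|\nabla u\|_{L^2(P)}\|\nabla w\|_{L^2(5P)}.$$
The equation for $u$ gives
$$\langle u(t),Sw(t)\rangle=-\int_0^t\big\langle(A\nabla u+F)(\tau),\nabla Sw(t)\big\rangle\,d\tau,$$
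and $|\nabla Sw(t)|^2\lesssim\operatorname{avg}_{5P}|\nabla w(t)|^2$ on $P$.

Define $\Gamma=(\operatorname{avg}_{I_{-m}\times5P}|\nabla w|^2)^{1/2}$ on each $P$. Averaging both bounds over $t\in I_{-m}$,
$$\operatorname{avg}_{I_{-m}}|\langle u,w\rangle|\lesssim\sum_{j\le-m}4^j\int H_j\,\Gamma.$$
The complement of $\frac74Q$ contributes $\varepsilon_k$, by the Cauchy–Schwarz inequality and $\|\Gamma\|_2\lesssim2^m$.

For the rest, tile $2Q$ by dyadic cubes $Q'$ of side $1/2$. They satisfy $\widehat{Q'}\subset\widehat Q$, so (1.3) gives $\|1_{\frac74Q}\Gamma\|_q\lesssim N(m-1)$. By (2.4),
$$\operatorname{avg}_{I_{-m}}|\langle u,w\rangle|\lesssim N(m-1)\sum_{j\le-m}2^{j\theta}a_j+\varepsilon_k\lesssim k^{-1/2}\,2^{-m\theta}N(m-1)+\varepsilon_k.\tag{5.4}$$

*Step 4: conclusion.* Put $M(k)=2^{-k\theta}N(k)$. Combine (5.2)–(5.4) and take the supremum over $v$ and over rescalings. For large $k$,
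$$M(k+2)\le Ck^{-1/2}\max_{m\le k}M(m)+\varepsilon_k.$$
Each $M(k)$ is finite, so induction shows that $M$ is bounded. The same inequality then gives $M(k)\to0$. By (2.1), $\alpha_A(q)<\theta$. ∎

By (2.3), estimate (1.4) implies (5.1). This proves Theorem 2(b). For $A=A(x)$, two points remain.

### Estimate (1.5) implies $s>s_A(p)$

Let $s_\Delta(p)<s<1$. Only $p\le2$ needs proof. We verify (5.1), taking $i=0$ and $\|F_0\|_p=1$ by scaling.

Let $u=R_AF$, which vanishes for $t\le1$. Lemma 4 with $r=p$ gives $\|(\nabla u)_j\|_p\lesssim1$ for $j=0,1,2$. Write $\|h\|_*=(\sum_Q\|h\|^p_{L^2(Q)})^{1/p}$, summing over the unit dyadic cubes. Then $\|h\|_p\le\|h\|_*$.

By Jensen's inequality there is $t_1\in I_1$ such that $g=u(t_1)\in L^2$ satisfies $\|\nabla g\|_*\lesssim1$. Also $g=\operatorname{div}G$, where $G=\int_0^{t_1}(A\nabla u+F)\,dt$ satisfies $\|G\|_*\lesssim1$.

The Littlewood–Paley pieces of $g$ can be written as
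$$\Delta_jg=2^{-j}\psi_j*\nabla g=2^j\tilde\psi_j*G,$$
where $\psi_j$ and $\tilde\psi_j$ are $L^1$-normalized dilates of Schwartz functions at scale $2^{-j}$.

For $j\ge0$, convolution with $\psi_j$ is uniformly bounded for $\|\cdot\|_*$. Hence $\|\Delta_jg\|_p\lesssim2^{-j}$.

For $j<0$, the second formula gives $\|\Delta_jg\|_p\lesssim2^{-js_\Delta(p)}$. If $p\ge1$ this is Young's inequality. If $p<1$, sum the $p$-th powers of $\|\tilde\psi_j*(1_QG)\|_p\lesssim2^{jn(1-1/p)}\|G\|_{L^1(Q)}$.

Since $p\le2$ and $s_\Delta(p)<s<1$,
$$\|g\|_{\dot H^{s,p}}^p\le\sum_j2^{jsp}\|\Delta_jg\|_p^p\lesssim1.$$
For $j\ge3$ and $t\in I_j$, we have $u(t)=e^{-(t-t_1)L}g$ and $t-t_1\in I_{j-1}\cup I_j$. So (1.5) and (2.3) give (5.1), and Proposition 8 applies.

### Estimate (1.4) fails for $s\le s_\Delta(p)$

First let $s\le-1$. Fix $G\in C_c^\infty$ with $\operatorname{div}G\ne0$, and let
$$F^m(t,x)=(mt)^{-1}1_{(e^{-2m},e^{-m})}(t)\,G(x).$$
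Then $\|F^m\|_{s,p}\lesssim m^{-1/2}$. On the other hand, $\nabla R_AF^m\to\nabla e^{-tL}\operatorname{div}G\ne0$ in $L^2(I_0\times\mathbb R^n)$. So (1.4) fails.

It remains to treat $p<1$ and $s\le s_\Delta(p)$. Suppose (1.4) holds. Let $x_0$ be a Lebesgue point of $A$, and put $A_\lambda=A(x_0+\lambda\,\cdot)$ and $A_0=A(x_0)$. As $\lambda\to0$,
$$\nabla R_{A_\lambda}F-\nabla R_{A_0}F=\nabla R_{A_\lambda}\big((A_\lambda-A_0)\nabla R_{A_0}F\big)\to0\quad\text{in }L^2.$$
By Fatou's lemma, (1.4) holds for the constant matrix $A_0$.

Let $\mathcal G_t$ be the heat kernel of $A_0$. Take $F\in C_c^\infty(\mathbb R^{1+n}_+)$ with $\iint F=e_1$, and let $u=R_{A_0}F$. As $\lambda\to\infty$, we have $\lambda^{n+2}(\nabla u)(\lambda^2t,\lambda x)\to\nabla\partial_1\mathcal G_t(x)$ locally uniformly. So for large $j$,
$$2^{j(1-s)}\|(\nabla u)_j\|_p\gtrsim2^{j(1-s-n-2+n/p)}=2^{j(s_\Delta(p)-s)}\ge1.$$
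This contradicts (2.3), and Theorem 2 is proved. ∎

## 6. The improvement is strict

### Complex coefficients

Fix $1<p_0<6/5$. By [HMM], which uses an example of Frehse, there is $A_0$ on $\mathbb R^3$ whose semigroup is not uniformly bounded on $L^{p_0}$. Let $A=A_0\oplus I$ on $\mathbb R^n$, $n\ge4$.

Since $e^{-tL}=e^{-tL_0}\otimes e^{t\Delta}$, we have $p_-(L)\ge p_0$. Hence $s_{AH}(1)\ge n(1-1/p_0)$, which tends to $n/6$ as $p_0\to6/5$. By Proposition 7(b) and (4.1), however, $\alpha_A(\infty)\le3/2$. Thus $s_A(1)\le1/2$.

### Real symmetric coefficients

For $d\ge2$ and $0<\mu<1$, consider the Meyers-type matrix [M] on $\mathbb R^d$:
$$B_{d,\mu}(x)=\hat x\otimes\hat x+\kappa(I-\hat x\otimes\hat x),\qquad\hat x=\frac x{|x|},\quad\kappa=\frac{\mu(\mu+d-2)}{d-1}.$$
We claim that
$$\alpha_{B_{d,\mu}}(q)=(1-\mu-d/q)_+.\tag{6.1}$$
The solution $|x|^{\mu-1}x_1$ gives the lower bound: in (1.3), keep only a cube containing $0$.

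For the upper bound, expand a solution in spherical harmonics around $0$. The nonconstant terms are homogeneous of degree at least $\mu$, and their gradients are orthogonal on balls centred at $0$. Hence
$$\operatorname{avg}_{B(0,r)}|\nabla v|^2\le(r/R)^{2\mu-2}\operatorname{avg}_{B(0,R)}|\nabla v|^2\qquad(r\le R).$$
Combine this with interior gradient estimates away from $0$. For any unit cube $Q$, we get $|\nabla v(x)|\lesssim(1+|x|^{\mu-1})E_Q(v)$ on $2Q$. Summing over subcubes and using dilation invariance, $N_q^e(k)\lesssim k\,2^{k(1-\mu-d/q)_+}$. This proves (6.1).

On $\mathbb R^3$ put $A_1=B_{2,1/2}(x_1,x_2)\oplus1$ and $A_2=B_{3,1/3}(x-x_0)$, where $x_0=(10,0,0)$. Let $\chi$ be smooth with $1_{[0,1]}\le\chi\le1_{[0,2]}$ on $[0,\infty)$. Define
$$A=I+\chi(|(x_1,x_2)|)(A_1-I)+\chi(|x-x_0|)(A_2-I).$$
This matrix is real, symmetric and elliptic. We claim that
$$\alpha_A(q)=\max\{\alpha_{A_1}(q),\alpha_{A_2}(q)\}=\max\Big\{0,\ \frac12-\frac2q,\ \frac23-\frac3q\Big\}.\tag{6.2}$$
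The second equality follows from (6.1) and Proposition 7(b). In the first, "$\ge$" follows from the dilation invariance of $A_1$ about $0$ and of $A_2$ about $x_0$.

For "$\le$", let $a$ exceed the maximum and fix a large $l$.

- If $Q$ is small, then on $3Q$ the matrix $A$ equals $A_1$, equals $A_2$, or is uniformly smooth. So the elliptic version of (1.3) holds at level $l$ with constant $2^{la}$.
- If $Q$ is large, let $h$ be the harmonic replacement of $v$ in $\frac52Q$. The proportion of $3Q$ on which $A\ne I$ tends to $0$ as $\ell(Q)\to\infty$. Meyers' higher integrability [M] then gives
$$\|\nabla(v-h)\|_{L^2(\frac52Q)}\le\|(A-I)\nabla v\|_{L^2(\frac52Q)}=o(1)\|\nabla v\|_{L^2(3Q)}.$$
So the constant at level $l$ is at most $C+2^{3l/2}o(1)\le2^{la}$.

Now iterate in steps of $l$. Only boundedly many steps begin at an intermediate scale, so $N_q^e(k)\lesssim2^{ka}$. This proves (6.2). In particular $\alpha_A(6)=1/6$ and $s_A(6/5)=-5/6$.

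For real coefficients $p_-(L)\le1$. So for $1\le p\le2$, (1.2) has the form
$$s_{AH}(p)+1=c\,\big(1-q_+(L^*)/p'\big)_+$$
with a constant $c$. Since $s_{AH}\ge s_A$, (6.2) forces $c\ge2/3$ and $q_+(L^*)\le4$. Hence $s_{AH}(6/5)\ge-1+\frac23\cdot\frac13=-\frac79$.

## 7. Proof of Theorem 3

Throughout this section, $A=A(x)$ and $u$ is a weak solution of $\partial_tu+Lu=0$.

**Lemma 9.** *If $\nabla u\in T^p_{-1/2}$, there is a constant $c$ with $\|u-c\|_{0,p}\lesssim\|\nabla u\|_{-1,p}$.*

*Proof.* Let $m_j(x)=\operatorname{avg}_{I_j\times Q_j(x)}u$. Let $d_j(x)$ be the $L^2$ average of $\nabla u$ over $(I_j\cup I_{j+1})\times3Q_{j+1}(x)$. By (2.6), for $|x-y|\le2^j$,
$$(u-m_j(x))_j(x)+|m_j(x)-m_{j+1}(x)|+|m_j(x)-m_j(y)|\lesssim2^jd_j(x).$$
We have $4^jd_j\lesssim2^{-jn/p}\|\nabla u\|_{-1,p}$. Therefore $m_j(x)$ converges as $j\to\infty$ to a constant $c$ independent of $x$, and
$$2^j(u-c)_j\lesssim\sum_{i\ge j}2^{j-i}\,4^id_i.$$
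For $p<\infty$, apply Young's inequality in $\ell^2$. For $p=\infty$ and a cube of side $2^J$, do the same for the terms $i\le J$, and use the uniform bound on $4^id_i$ for $i>J$. ∎

Put $U=|u|+\sqrt t\,|\nabla u|$. For a cube $Q$ of side $\ell$, let $Q^+=(0,2\ell^2)\times5Q$. The next estimate is local. This allows us to use it with $r=2$ for all $p>2$, with no $L^p$ bound on the semigroup.

**Lemma 10.** *Let $1<r\le2$, $q=r'$ and $1_{Q^+}U\in T^r_0$. If $\phi\in W^{1,q}(\mathbb R^n)$ is supported in $Q$, then $\langle u(\tau),\phi\rangle$ converges as $\tau\to0$, and*
$$\sup_{0<\tau<\ell^2}|\langle u(\tau),\phi\rangle|\lesssim\|1_{Q^+}U\|_{0,r}\|\nabla\phi\|_q.$$

*Proof.* By scaling, take $\ell=1$. Then $\|\phi\|_2\lesssim\|\nabla\phi\|_q$. Let $\Phi(t)=e^{-tL^*}\phi$. Take real cutoffs $\zeta\in C_c^\infty(3Q)$, equal to $1$ on $2Q$, and $\chi(t)$, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. Testing the equation with $\chi\zeta\Phi$ gives, for $0<\tau<1$,
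$$\langle u(\tau),\zeta\Phi(\tau)\rangle=\int_\tau^2\big(\langle u,2\chi\zeta L^*\Phi-g\rangle+\langle\nabla u,G\rangle\big)\,dt,\tag{7.1}$$
where
$$g=\chi'\zeta\Phi+\chi\,\nabla\zeta\cdot A^*\nabla\Phi,\qquad G=\chi\,\Phi\,A^*\nabla\zeta.$$

Since $L^*\Phi=-e^{-tL^*}\operatorname{div}(A^*\nabla\phi)$ and $q\ge2$, (K) applied to $L^*$ gives $\|L^*\Phi\|_{0,q}\lesssim\|\nabla\phi\|_q$.

The functions $g$ and $G$ vanish on $(0,1)\times2Q$. By (2.5), their $L^2$ norms on $I_j\times\mathbb R^n$ are $\lesssim e^{-c2^{-j}}\|\phi\|_2$ for $j\le0$. Hence $\|g\|_{0,q}+\|t^{-1/2}G\|_{0,q}\lesssim\|\nabla\phi\|_q$.

By tent space duality, the integral in (7.1) converges absolutely on $(0,2)$, with the required bound.

It remains to replace $\zeta\Phi(\tau)$ by $\phi=\zeta\phi$. Let $|h|_{r,\tau}$ be the $L^r$ norm of the $L^2$ averages of $h$ over a grid of cubes of side $\sqrt\tau/4$. Caccioppoli's inequality gives
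$$\sqrt\tau\,|\zeta u(\tau)|_{r,\tau}\lesssim\|1_{(\tau/2,\tau)\times5Q}\,u\|_{0,r}.\tag{7.2}$$
The standard $L^2$ off-diagonal estimates for $\sqrt t\,e^{-tL^*}\operatorname{div}$, together with $q\ge2$, give
$$|\Phi(\tau)-\phi|_{q,\tau}\le\int_0^\tau|e^{-tL^*}\operatorname{div}(A^*\nabla\phi)|_{q,\tau}\,dt\lesssim\sqrt\tau\,|\nabla\phi|_{q,\tau}\le\sqrt\tau\,\|\nabla\phi\|_q.$$
The error is therefore $\lesssim\|1_{(\tau/2,\tau)\times5Q}u\|_{0,r}\|\nabla\phi\|_q$. This obeys the required bound and tends to $0$ as $\tau\to0$. ∎

*Proof of (a).* Subtract the constant from Lemma 9, so that $\|U\|_{0,p}\lesssim\|\nabla u\|_{-1,p}$.

If $p\le2$, Lemma 10 with $r=p$ gives a trace $u_0$ with $|\langle u_0,\phi\rangle|\lesssim\|U\|_{0,p}\|\nabla\phi\|_{p'}$ for all $\phi\in C_c^\infty$. By the Hahn–Banach theorem, $u_0=\operatorname{div}V$ with $\|V\|_p\lesssim\|U\|_{0,p}$.

Now let $2<p\le\infty$. The Carleson functional
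$$\mathcal CU(x)=\sup_{Q\ni x}\Big(\int_0^{\ell(Q)^2}\operatorname{avg}_QU^2\,dt\Big)^{1/2}$$
satisfies $\|\mathcal CU\|_p\lesssim\|U\|_{0,p}$ [CMS]. Lemma 10 with $r=2$ gives a trace $u_0$ with
$$|\langle u_0,\phi\rangle|\lesssim|Q|^{1/2}\|\nabla\phi\|_2\inf_Q\mathcal CU\qquad(\phi\in C_c^\infty(Q)).\tag{7.3}$$

Let $a\in C_c^\infty(Q;\mathbb C^n)$ have mean zero, and let $\phi_a=\Delta^{-1}\operatorname{div}a$ be the Newtonian potential. Suppose first that $Q$ is the unit cube centred at $0$. Then $\|\phi_a\|_{W^{1,2}(4Q)}\lesssim\|a\|_2$. Outside $2Q$,
$$|\phi_a|+|x||\nabla\phi_a|\lesssim|x|^{-n}\|a\|_2.$$
Let $(\eta_m)_{m\ge0}$ be a partition of unity adapted to dyadic annuli. Then $\|\nabla(\eta_m\phi_a)\|_2\lesssim2^{-m(n/2+1)}\|a\|_2$, and (7.3) gives
$$|\langle u_0,\eta_m\phi_a\rangle|\lesssim2^{-m}\|a\|_2\inf_Q\mathcal CU.$$
Hence $\Theta(a)=\lim_{R\to\infty}\langle u_0,\eta(\cdot/R)\phi_a\rangle$ exists for any cutoff $\eta$ equal to $1$ near $0$. The same estimate shows that the limit does not depend on the cutoff or on its centre. By scaling, for every cube $Q$ containing $\operatorname{supp}a$,
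$$|\Theta(a)|\lesssim|Q|^{1/2}\|a\|_2\inf_Q\mathcal CU.$$

Apply the Riesz representation theorem on an increasing sequence of cubes. We obtain $V\in L^2_{loc}$ with $\Theta(a)=-\langle V,a\rangle$, and its sharp maximal function satisfies $V^\sharp\lesssim\mathcal CU$. Taking $a=\nabla\phi$, so that $\phi_a=\phi$, gives $u_0=\operatorname{div}V$.

If $p=\infty$, this says $\|V\|_{BMO}\lesssim\|U\|_{0,\infty}$. If $p<\infty$, the local Fefferman–Stein inequality gives $\|V-\operatorname{avg}_QV\|_{L^p(Q)}\lesssim\|\mathcal CU\|_p$ for all cubes $Q$. The averages of $V$ over $2^mQ$ therefore converge as $m\to\infty$. After subtracting their limit, $\|V\|_p\lesssim\|U\|_{0,p}$. ∎

*Proof of (b).* A nonzero constant does not belong to $\dot H^{-1,p}$, as one sees by testing with $\phi(\cdot/R)$ and letting $R\to\infty$. Existence and the norm equivalences therefore follow from (K) and (a).

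For uniqueness, suppose $u(t)\to0$ in $\mathscr D'$. Then $c=0$ in (a), so $U\in T^p_0$. Put $r=\min(p,2)$ and $q=r'$, so that $2\le q<q_+(L^*)$.

Take a smooth partition of unity $\eta_z=\eta(\cdot-z)$, $z\in\mathbb Z^n$, with $\eta$ compactly supported. Let $X$ be the space with norm $\sum_z\|\eta_z\psi\|_{W^{1,q}}$. By Lemma 10, the functionals $u(\tau)$, $0<\tau<1$, are uniformly bounded on $X$. They tend to $0$ on the dense subspace $C_c^\infty$, hence on all of $X$.

Fix $h\in C_c^\infty$ and $q_1\in(q,q_+(L^*))$, and put $\psi_t=e^{-tL^*}h$. The map $t\mapsto\psi_t$ is continuous from $(0,\infty)$ to $W^{1,2}$. Locally uniformly in $t>0$,
$$\|\eta_z\psi_t\|_{W^{1,2}}\lesssim e^{-|z|},\qquad\|\eta_z\psi_t\|_{W^{1,q_1}}\lesssim1.$$
The first bound is the $L^2$ off-diagonal estimate. The second follows from the definition of $q_+(L^*)$ and Poincaré's inequality. By Hölder's inequality and dominated convergence in $z$, the map $t\mapsto\psi_t$ is continuous in $X$.

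For $0<\tau<t$ we have the identity of [AMP],
$$\langle u(t),h\rangle=\langle u(\tau),\psi_{t-\tau}\rangle.$$
To verify it, test the equation with $\psi_{t-\cdot}$ times a spatial cutoff, and let the cutoff expand. The errors vanish by (2.5), because $u$ and $\nabla u$ are bounded in $L^2((\tau,t)\times Q)$ uniformly over unit cubes $Q$.

As $\tau\to0$, we have $\psi_{t-\tau}\to\psi_t$ in $X$, so the right side tends to $0$. Hence $u=0$. ∎

*Proof of (c).* Here $p<2$. Suppose (1.5) holds at $s=-1$, and let $u=e^{-tL}\operatorname{div}G$ with $G\in C_c^\infty$. The constant in Lemma 9 is $0$, because $u$ is bounded in $L^2(\mathbb R^n)$. Thus $\|u\|_{0,p}\lesssim\|G\|_p$. As in (7.2),
$$\sqrt t\,\|u(t)\|_p\le\sqrt t\,|u(t)|_{p,t}\lesssim\|G\|_p.$$
By duality, $\sqrt t\,\nabla e^{-tL^*}$ is uniformly bounded on $L^{p'}$. Hence $p'\le q_+(L^*)$, contrary to the assumption. ∎

## References

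[AB] P. Auscher, S. Bechtel, *Non-linear parabolic PDEs with rough coefficients and critical data: existence, uniqueness and regularity of weak solutions*, arXiv:2601.05080.

[AF] P. Auscher, D. Frey, *On the well-posedness of parabolic equations of Navier–Stokes type with $BMO^{-1}$ data*, J. Inst. Math. Jussieu 16 (2017).

[AH] P. Auscher, H. Hou, *On well-posedness for parabolic Cauchy problems of Lions type with rough initial data*, arXiv:2406.15775.

[AH2] P. Auscher, H. Hou, *On representation of solutions to the heat equation*, arXiv:2310.19330.

[AHLR] P. Auscher, H. Hou, E. Lorist, A. Rosén, *Form domination and tent space estimates for operators on the half-space*, arXiv:2609.29712.

[AMP] P. Auscher, S. Monniaux, P. Portal, *On existence and uniqueness for non-autonomous parabolic Cauchy problems with rough coefficients*, Ann. Sc. Norm. Super. Pisa 19 (2019).

[AP] P. Auscher, P. Portal, *Stochastic and deterministic parabolic equations with bounded measurable coefficients in space and time: well-posedness and maximal regularity*, arXiv:2310.06460.

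[Au] P. Auscher, *Regularity theorems and heat kernel for elliptic operators*, J. London Math. Soc. 54 (1996).

[CMS] R. Coifman, Y. Meyer, E. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).

[D] R. Datko, *Extending a theorem of A. M. Liapunov to Hilbert space*, J. Math. Anal. Appl. 32 (1970).

[HMM] S. Hofmann, S. Mayboroda, A. McIntosh, *Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[Ho] H. Hou, *On well-posedness for non-autonomous parabolic Cauchy problems with rough initial data*, arXiv:2505.09387.

[M] N. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[Z] W. Zatoń, *Tent space well-posedness for parabolic Cauchy problems with rough coefficients*, J. Differential Equations 269 (2020).
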